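# The Basrak–Segers tail process theorem by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak and Segers proved that a stationary time series in $\mathbb R^d$ is jointly regularly varying if and only if it has a forward tail process, and if and only if it has a two-sided one. We give a short elementary proof. Seen from its earliest time, an intersection of exceedance events involves only the present and the future, so the forward tail process determines its asymptotic probability. Inclusion–exclusion then gives convergence of the distribution functions needed for regular variation. The proof needs no vague convergence, measure-determining lemma, induction or truncation estimate.

## 1. The theorem

Let $X=(X_t)_{t\in\mathbb Z}$ be a strictly stationary process in $\mathbb R^d$. Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and $\alpha\in(0,\infty)$, and put
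$$V(x)=P(\|X_0\|>x),\qquad X_{s:t}=(X_s,\dots,X_t).$$
Limits are taken as $x\to\infty$, and $\Rightarrow$ denotes weak convergence. A variable $R$ is *Pareto* if $P(R>y)=y^{-\alpha}$ for $y\ge1$. We write $U\in\mathrm{RV}_{-\alpha}$ if $U$ is positive and $U(xy)/U(x)\to y^{-\alpha}$ for all $y>0$.

We use the definition of regular variation given in [1]. A random vector $Z$ is *regularly varying with index $\alpha$* if, for some norm $N$, there is a random vector $S$ with $N(S)=1$ such that
$$
\frac{P\big(N(Z)>ux,\ Z/N(Z)\in\cdot\,\big)}{P(N(Z)>x)}\ \Rightarrow\ u^{-\alpha}P(S\in\cdot\,)\qquad\text{for every }u>0. \tag{1}
$$

The main theorem of [1] is the following.

**Theorem 1** (Basrak and Segers [1, Theorem 2.1]). *The following are equivalent.*

**(i)** *For every $k\ge1$, the vector $X_{1:k}$ is regularly varying with index $\alpha$.*

**(ii)** *There is a process $(Y_t)_{t\ge0}$ in $\mathbb R^d$, with $\|Y_0\|$ Pareto, such that for all $t\ge0$,*
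$$\mathcal L(X_{0:t}/x\mid \|X_0\|>x)\Rightarrow\mathcal L(Y_{0:t}).$$

**(iii)** *There is a process $(Y_t)_{t\in\mathbb Z}$ in $\mathbb R^d$, with $\|Y_0\|$ Pareto, such that for all $s\le t$,*
$$\mathcal L(X_{s:t}/x\mid \|X_0\|>x)\Rightarrow\mathcal L(Y_{s:t}).$$

## 2. Earlier proofs and what is new

The substantial implication is from (ii) to (i). Hypothesis (ii) describes only what happens after a large value, while (i) also concerns what happens before it.

The shortest proof of this implication that I know is the original one [1]. It has four ingredients:

1. the equivalence of (1) with vague convergence of Radon measures on $[-\infty,\infty]^n\setminus\{0\}$;
2. a criterion for vague relative compactness;
3. a lemma, proved by cut-off and dominated convergence, that two special classes of test functions determine a Radon measure;
4. induction on the length of the time window.

Meinguet and Segers [6, Theorems 3.1 and 4.1] give a proof valid in separable Banach spaces. They pass from (ii) to (iii) using truncation, iterated limits, Prohorov's theorem and induction. They then obtain (i) by splitting according to the first exceedance. Segers, Zhao and Meinguet [9] extend the theory to star-shaped metric spaces.

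Random fields are treated by Basrak and Planinić [2] and by Wu and Samorodnitsky [10]. The latter give a short proof that (i) and (iii) are equivalent, which does not cover (ii). The tail-measure approach [4, 7] gives short proofs of properties of the tail process, starting from a two-sided object. See [5] for a general account of the subject.

**What is new** is the proof of the hard implication. It passes through a condition about limits of numbers only:

> **(E)** $V\in\mathrm{RV}_{-\alpha}$, and for all $m\ge1$, all $t_1,\dots,t_m\in\mathbb Z$ (repetitions allowed) and all linear forms $\ell_1,\dots,\ell_m$ on $\mathbb R^d$, the ratio
> $$P\big(\ell_1(X_{t_1})>x,\ \dots,\ \ell_m(X_{t_m})>x\big)\big/V(x)$$
> has a finite limit.

The idea is already visible for two real observations:
$$P(X_1\le x,\ X_2>x)=P(X_2>x)-P(X_1>x,\ X_2>x).$$
The event on the left looks backward from a large value. Each event on the right *begins* with a large value, so (ii) applies to it.

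Two exact identities of this kind, (3) and (4) below, replace ingredients 3 and 4. They give convergence of ordinary distribution functions, so ingredient 1 disappears. Ingredient 2 reduces to Helly's theorem, and its tightness hypothesis requires no separate estimate.

The individual tools are classical. Shifting time and lowering the conditioning threshold are used in [1]. Describing regular variation of nonnegative vectors by distribution functions is standard [8, Chapter 5]. Joint survival probabilities are computed in [6] as a consequence of the theorem; here they serve to prove it. The easy implication from (i) to (iii) is the usual conditioning argument, carried out directly from (1).

Besides Kolmogorov's extension theorem, we use only these textbook facts about weak convergence of probability laws on Euclidean spaces [3]:

- the portmanteau and continuous mapping theorems;
- weak convergence of a pair can be checked on products of continuity sets, with intervals sufficing for a real component;
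- Helly's theorem: a tight sequence has a weakly convergent subsequence.

No result from the theory of regular variation is assumed.

## 3. Proof of Theorem 1

Clearly (iii) implies (ii). Three steps close the cycle.

### Step 1. (ii) implies (E)

For $y\ge1$,
$$V(xy)/V(x)=P(\|X_0\|/x>y\mid\|X_0\|>x)\to y^{-\alpha}.$$
Taking reciprocals gives the same for $y<1$. Thus $V\in\mathrm{RV}_{-\alpha}$.

By relabelling and stationarity, we may assume that $0=t_1\le\dots\le t_m$. Put
$$H(z)=\min_{1\le i\le m}\ell_i(z_{t_i}).$$
For every sufficiently large $c>0$ we have $H(z)\le\ell_1(z_0)\le c\|z_0\|$ for all $z$. Fix such a $c$ that is not one of the countably many atoms of $H(Y)$. Then $H(X)>cx$ implies $\|X_0\|>x$, so (ii) gives
$$
\frac{P(H(X)>cx)}{V(cx)}
=\frac{V(x)}{V(cx)}\,P\big(H(X/x)>c\ \big|\ \|X_0\|>x\big)
\ \to\ c^{\alpha}P(H(Y)>c). \tag{2}
$$
The left side is the ratio in (E), evaluated at $cx$.

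### Step 2. (E) implies (i)

Let $Z=(Z_1,\dots,Z_n)$ list the $n=kd$ real coordinates of $X_{1:k}$, and let $M=\max_a|Z_a|$. For $b\ne0$ put
$$I_{a,b}=\mathbf 1\{Z_a/b>x\}.$$
By (E), the ratio $E[p]/V(x)$ converges whenever $p$ is a nonempty product of these indicators. By linearity, it converges whenever $p$ is a *fixed polynomial in them without constant term*.

For $y\in\mathbb R^n$ with no zero coordinate, consider the lower orthant
$$O_y=\{z:\ z_a<y_a\text{ if }y_a<0,\ \ z_a\le y_a\text{ if }y_a>0\}.$$
We have
$$
\mathbf 1\{M>x\}=1-\prod_{a=1}^n(1-I_{a,1})(1-I_{a,-1}), \tag{3}
$$
$$
\mathbf 1\{Z/x\in O_y\}=\prod_{a:\,y_a<0}I_{a,y_a}\prod_{a:\,y_a>0}(1-I_{a,y_a}). \tag{4}
$$
The polynomial (3) has no constant term, and hence neither does its product with (4). Therefore both
$$\frac{P(M>x)}{V(x)}\qquad\text{and}\qquad\frac{P(Z/x\in O_y,\ M>x)}{V(x)}$$
converge. The first limit is positive, since $\|X_1\|\le CM$ for some constant $C$, and so $P(M>x)\ge V(Cx)\sim C^{-\alpha}V(x)$. It follows that
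$$
\frac{P(M>ux)}{P(M>x)}\to u^{-\alpha}\quad(u>0),
\qquad
P(Z/x\in O_y\mid M>x)\to F(y) \tag{5}
$$
for some function $F$.

By (5), the laws $\mathcal L(Z/x\mid M>x)$ are tight as $x\to\infty$ and their distribution functions converge on a dense set. By Helly's theorem they converge weakly. (The boundary convention in $O_y$ is harmless. If $G$ is the distribution function of a subsequential limit, the portmanteau theorem gives $G(w)\le F(y)\le G(y)$ whenever $w<y$ in every coordinate. So $G(w)=\inf_{y>w}F(y)$, whatever the subsequence.)

The limit law is carried by $\{z:\max_a|z_a|\ge1\}$. By continuous mapping, $\mathcal L(Z/M\mid M>x)$ therefore converges to the law of some $S$ on the unit sphere of the maximum norm. For this norm, the left side of (1) is
$$
\frac{P(M>ux)}{P(M>x)}\,P(Z/M\in\cdot\mid M>ux)\ \Rightarrow\ u^{-\alpha}P(S\in\cdot\,). \tag{6}
$$

### Step 3. (i) implies (iii)

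Fix $s\le0\le t$. By stationarity, $Z=X_{s:t}$ satisfies (1) for some norm $N$. Multiplying $N$ by a constant, we may assume that $\|z_j\|\le N(z)$ for $s\le j\le t$.

By (1), conditionally on $N(Z)>x$, the pair $(N(Z)/x,\ Z/N(Z))$ converges in law to $(R,S)$, where $R$ is Pareto and independent of $S=(S_s,\dots,S_t)$. Hence
$$\mathcal L(Z/x\mid N(Z)>x)\Rightarrow\mathcal L(RS).$$
Since $R$ has a density, each $\{z:\|z_j\|>1\}$ is a continuity set of the limit. It is also contained in $\{N>1\}$. Thus, for every $j$,
$$
\frac{V(x)}{P(N(Z)>x)}=P(\|X_j\|>x\mid N(Z)>x)\to P(R\|S_j\|>1)=E\|S_j\|^\alpha .
$$
The left side does not depend on $j$. The right side is positive for some $j$, because $S\neq0$. So it is positive for $j=0$, and we may condition on $\{\|z_0\|>1\}$:
$$
\mathcal L(X_{s:t}/x\mid\|X_0\|>x)\Rightarrow\mathcal L\big(RS\ \big|\ R\|S_0\|>1\big).
$$
Under this limit $\|z_0\|$ is Pareto, since $P(R\|S_0\|>y)=y^{-\alpha}E\|S_0\|^\alpha$ for $y\ge1$.

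The limits for different windows are consistent, being limits of consistent laws. Kolmogorov's theorem gives the process $(Y_t)_{t\in\mathbb Z}$. Windows not containing $0$ follow by taking marginals. ∎

## 4. The spectral process

The proof of the main theorem is complete. Its companion statements (Theorem 2.2 and Corollary 2.3 in the arXiv version of [1]) also need no Radon measures. We include them for completeness. The arguments in this section are standard; compare [1, 6, 7, 10].

**Proposition 2.** *Assume (i)–(iii), and let $\Theta_t=Y_t/\|Y_0\|$.*

**(a)** *Given $\|X_0\|>x$, the finite-dimensional laws of $X/\|X_0\|$ converge to those of $\Theta$. Moreover, $\Theta$ is independent of $\|Y_0\|$.*

**(b)** *Let $i\in\mathbb Z$ and $s\le0\le t$. Let $f(z_s,\dots,z_t)$ be bounded, continuous, and zero when $z_0=0$. Then*
$$E f(\Theta_{s-i:t-i})=E\big[f(\Theta_{s:t}/\|\Theta_i\|)\,\|\Theta_i\|^\alpha\big],$$
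*where the integrand on the right is $0$ if $\Theta_i=0$.*

*Conversely, suppose that $V\in\mathrm{RV}_{-\alpha}$ and that, given $\|X_0\|>x$, the finite-dimensional laws of $(X_t/\|X_0\|)_{t\ge0}$ converge to those of a process $(\Theta_t)_{t\ge0}$. Then (ii) holds with $Y_t=R\Theta_t$, where $R$ is Pareto and independent of $\Theta$.*

*Proof.* The convergence in (a) follows by continuous mapping. For bounded continuous $g$ and $y\ge1$,
$$
E\Big[g\Big(\frac{X_{s:t}}{\|X_0\|}\Big)\mathbf 1\{\|X_0\|>xy\}\ \Big|\ \|X_0\|>x\Big]
=\frac{V(xy)}{V(x)}\,E\Big[g\Big(\frac{X_{s:t}}{\|X_0\|}\Big)\ \Big|\ \|X_0\|>xy\Big],
$$
and the right side tends to $y^{-\alpha}Eg(\Theta_{s:t})$. So the conditional law of $(\|X_0\|/x,\ X_{s:t}/\|X_0\|)$ converges to that of an independent pair $(R,\Theta_{s:t})$. This proves the independence in (a). Under the hypotheses of the converse, the same computation applies with $s=0$, and multiplying the two components gives (ii).

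For (b), we may assume $f\ge0$ by taking positive and negative parts. For $\varepsilon>0$, stationarity gives
$$
E\Big[f\Big(\frac{X_{s-i:t-i}}{\|X_0\|}\Big);\ \|X_0\|>x,\ \|X_{-i}\|>\varepsilon x\Big]
=E\Big[f\Big(\frac{X_{s:t}}{\|X_i\|}\Big);\ \|X_i\|>x,\ \|X_0\|>\varepsilon x\Big].
$$
By (a), no $\|Y_j\|$ has an atom in $(0,\infty)$. Divide by $V(x)$ and apply (iii), at level $x$ on the left and at level $\varepsilon x$ on the right. We obtain
$$
\begin{aligned}
E\big[f(\Theta_{s-i:t-i});\ \|Y_{-i}\|>\varepsilon\big]
&=\varepsilon^{-\alpha}E\big[f(\Theta_{s:t}/\|\Theta_i\|);\ \|Y_i\|>1/\varepsilon\big]\\
&=E\big[f(\Theta_{s:t}/\|\Theta_i\|)\min(\|\Theta_i\|^\alpha,\varepsilon^{-\alpha})\big],
\end{aligned}
$$
where the second equality uses (a). Let $\varepsilon\downarrow0$ and use monotone convergence, noting that $f(\Theta_{s-i:t-i})=0$ when $Y_{-i}=0$. ∎

## 5. Remarks

**A scalar criterion.** The proof shows that (E) is a fourth equivalent condition in Theorem 1. When $0=t_1\le\dots\le t_m$, we have $H(\Theta)\le c$, so the limit (2) equals
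$$E\Big[\big(\min_i\ell_i(\Theta_{t_i})\big)_+^\alpha\Big].$$
Condition (E) is unchanged by time reversal. Hence the backward version of (ii) is equivalent too.

**Other norms.** We did not use the standard fact that (1) is independent of the norm, but it follows from the same computations. Given another norm $N'$, scale $N$ so that $N'\le N$, and condition on $\{N'>1\}$ in Step 3. This shows that $P(N'(Z)>x)/P(N(Z)>x)\to E[N'(S)^\alpha]>0$ and that $\mathcal L(Z/x\mid N'(Z)>x)$ converges. The factorization (6) then gives (1) for $N'$.

**Random fields.** In Step 1, the order of $\mathbb Z$ served only to move one point of a finite set to $0$ and the others into $\{0,1,2,\dots\}$. The same proof therefore works for stationary fields on $\mathbb Z^r$, with finite sets in place of windows. It suffices to assume (ii) on an index set $T$ such that every finite nonempty $A\subset\mathbb Z^r$ contains a point $a$ with $A-a\subset T$; compare [2, Theorem 3.1]. A lexicographic half-space has this property. A quadrant of $\mathbb Z^2$ does not, in agreement with the counterexample in [10, Section 2].

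## References

[1] B. Basrak and J. Segers, Regularly varying multivariate time series, *Stochastic Process. Appl.* 119 (2009), 1055–1080. arXiv:0707.3989.

[2] B. Basrak and H. Planinić, Compound Poisson approximation for regularly varying fields with application to sequence alignment, *Bernoulli* 27 (2021). arXiv:1809.00723.

[3] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999, Chapter 1.

[4] C. Dombry, E. Hashorva and P. Soulier, Tail measure and spectral tail process of regularly varying time series, *Ann. Appl. Probab.* 28 (2018), 3884–3921.

[5] R. Kulik and P. Soulier, *Heavy-Tailed Time Series*, Springer, 2020.

[6] T. Meinguet and J. Segers, Regularly varying time series in Banach spaces, arXiv:1001.3262 (2010).

[7] H. Planinić and P. Soulier, The tail process revisited, *Extremes* 21 (2018). arXiv:1706.04767.

[8] S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.

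[9] J. Segers, Y. Zhao and T. Meinguet, Polar decomposition of regularly varying time series in star-shaped metric spaces, *Extremes* 20 (2017). arXiv:1604.00241.

[10] L. Wu and G. Samorodnitsky, Regularly varying random fields, *Stochastic Process. Appl.* 130 (2020). arXiv:1809.04477.
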